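\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\mc{\mathcal}
\def\mf{\mathfrak}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\begin{document}

\begin{center}
{\Large\textbf{Half-BPS superconformal interfaces from\\ 5D $N=4$ gauged supergravity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which pairs of $N=4$ $AdS_5$ vacua of five-dimensional $N=4$ gauged supergravity with $U(1)\times SU(2)\times H$ gauge group are joined by an $AdS_4$-sliced domain wall with eight supercharges. The group $H$ is any compact semisimple group, and the couplings are arbitrary. The vacua are labeled by embeddings of $su(2)$ in the Lie algebra of $H$. We reduce the BPS equations, with all scalars retained, to a convex variational problem. We then prove that an interface exists if and only if the two embeddings are compatible with a common mass parameter satisfying an explicit inequality. For $SO(2)\times SO(3)\times SO(3)$ gauge group, this gives RG-flow interfaces between the two $N=4$ vacua with twice the supersymmetry of the known numerical solutions, and we classify all half-BPS interfaces. For larger groups, there are interfaces between vacua that are not related by nilpotent Higgsing, as well as pairs of vacua that no half-BPS interface can join.
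\end{abstract}

\section{Introduction}

Conformal interfaces allow two fixed points of the renormalization group to be compared within a single system. For four-dimensional superconformal field theories (SCFTs) with gravity duals, they are described by Janus solutions \cite{Bak,ClarkKarch}, which are $AdS_4$-sliced domain walls with an $AdS_5$ vacuum at each end. When the two vacua are inequivalent, the solution is called an RG-flow interface. Supersymmetric examples joining $N=4$ SYM to the Leigh-Strassler SCFT were constructed numerically in \cite{Arav1} and studied further in \cite{Rosen}.

Half-maximal gauged supergravity is a natural setting for such interfaces because it can have many supersymmetric vacua \cite{BCT,K_flow}. Janus solutions of this theory were given in \cite{K1}. The analysis was extended in \cite{K2} to the gauge groups $SO(2)\times SO(3)\times SO(3)$ and $SO(2)_D\times SO(3)\times SO(3)$, with solutions that include an RG-flow interface between two $N=4$ vacua. These solutions were found numerically at particular values of the couplings. They preserve four supercharges, while an interface between two $N=2$ SCFTs can preserve eight. General conditions on half-BPS curved walls were studied in \cite{Zagermann}. Janus solutions with eight supercharges are known for the $N=2^*$ mass deformation, numerically \cite{Arav2} and in closed form \cite{Gautason}, but they have $N=4$ SYM on both sides. To our knowledge, no half-BPS interface between inequivalent vacua of the half-maximal theory has been given.

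In this paper, we solve the existence problem for these interfaces for every gauge group $U(1)\times SU(2)\times H$ with $H$ compact and semisimple. The $N=4$ vacua correspond to homomorphisms $\rho$ from $su(2)$ to the Lie algebra $\mf h$ of $H$. We show that each half-BPS wall carries a constant element $M\in\mf h$, and we give a necessary and sufficient condition on $M$ for two given vacua to appear at its ends. The condition is stated at the beginning of section \ref{solutions}. For the gauge groups of \cite{K2}, it yields half-BPS RG-flow interfaces whenever the second $N=4$ vacuum exists. These involve a scalar that is absent from the truncation used there. All the arguments are analytic.

Two of our tools come from earlier work. The radial coordinate and the conserved mass are non-abelian versions of those in \cite{Gautason}. The treatment of Nahm-type equations as a variational problem on a symmetric space goes back to \cite{Donaldson}, and their relation to nilpotent orbits to \cite{Kronheimer}. The potential in our problem is of the type introduced in \cite{KempfNess}.

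The paper is organized as follows. Section \ref{sugra} fixes our conventions and recalls the vacua. In section \ref{BPS}, we derive the general half-BPS equations and check the field equations. In section \ref{solutions}, we prove the existence criterion and apply it to $H=SO(3)$ and to larger groups. Section \ref{conclusion} contains some comments.

\section{Five-dimensional $N=4$ gauged supergravity with $U(1)\times SU(2)\times H$ gauge group}\label{sugra}

We use the theory of \cite{SW} in the form given in section 2 of \cite{BCT}. Throughout, the vector and two-form fields vanish and the scalars depend only on a radial coordinate $r$.

\subsection{$N=4$ gauged supergravity in five dimensions}

The scalars are the dilaton $\Sigma=e^\sigma$ and a point of $SO(5,n)/SO(5)\times SO(n)$. With the inner product $\langle\,,\rangle=-\eta$ on $\mathbb R^{5,n}$, this point is a positive five-plane. Let $E_m$, $m=1,\dots,5$, be an orthonormal basis of the plane. Let $\nu_a$ be a basis of its orthogonal complement with $\langle\nu_a,\nu_b\rangle=-\delta_{ab}$. The vielbein and the composite connection are
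\begin{equation}
p_{am}=-\langle\nu_a,E_m'\rangle,\qquad q_{mn}=\langle E_m,E_n'\rangle .
\end{equation}
The embedding tensor consists of a two-form $\xi$, in which we absorb a factor $1/\sqrt2$, and a three-form $f$. We write $\xi_{mn}=\xi(E_m,E_n)$, $f_{amn}=f(\nu_a,E_m,E_n)$ and so on. With $SO(5)$ gamma matrices satisfying $\Gamma_{12345}=-1$, we define
\begin{equation}
P=\tfrac12\Sigma^2\xi_{mn}\Gamma_{mn},\qquad Q=\tfrac16\Sigma^{-1}f_{mnp}\Gamma_{mnp},\qquad S=\tfrac13(P+Q).
\end{equation}
The Lagrangian and the scalar potential are
\begin{align}
e^{-1}\mc L&=\tfrac12R-\tfrac32\sigma'^2-\tfrac12p_{am}p_{am}-V,\\
V&=\tfrac12\operatorname{tr}PQ+\tfrac18\operatorname{tr}Q^2+\tfrac12\Sigma^4\xi_{am}\xi_{am}+\tfrac14\Sigma^{-2}f_{amn}f_{amn}.\label{V}
\end{align}
With $J=i\gamma_r$, the Killing spinor equations read
\begin{align}
\left(\nabla_\mu+\tfrac14\delta_\mu^r\,q_{mn}\Gamma_{mn}+\tfrac i2\gamma_\mu S\right)\epsilon&=0,\label{gravitino}\\
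\left(3\sigma'J+2P-Q\right)\epsilon&=0,\label{dilatino}\\
\left(p_{am}\Gamma_mJ+\Sigma^2\xi_{am}\Gamma_m+\tfrac12\Sigma^{-1}f_{amn}\Gamma_{mn}\right)\epsilon&=0.\label{gaugino}
\end{align}

\subsection{The gauge group and its $N=4$ $AdS_5$ vacua}

Let $H$ be compact, connected and semisimple, and take $n=\dim H$. We split
\begin{equation}
\mathbb R^{5,n}=\mathbb R^2\oplus\mf g,\qquad \mf g=su(2)\oplus\mf h .
\end{equation}
The first summand is central and has an orthonormal basis $e_1,e_2$. We choose units in which $su(2)$ has an orthonormal basis $T_1,T_2,T_3$ with $[T_1,T_2]=T_3$ and cyclic. On $\mf h$, we have $\langle\,,\rangle=-(\,,)$, where $(\,,)$ is any positive invariant inner product. It encodes the gauge couplings of $H$, and its norm is denoted by $\|\cdot\|$. The embedding tensor is
\begin{equation}
f(X,Y,Z)=\langle[X,Y],Z\rangle,\qquad \xi(e_1,e_2)=g>0,\qquad \xi(\mf g,\cdot)=0 .
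\end{equation}

At an $N=4$ vacuum, $\xi_{am}=f_{amn}=0$ and $Q=2P$ \cite{LTZ,BCT}. The five-plane is then the sum of $\mathbb R^2$ and a positive three-dimensional subalgebra of $\mf g$. This subalgebra is the graph of a homomorphism $\rho:su(2)\to\mf h$. Writing $\rho_3=\rho(T_3)$, there is a vacuum for each $\rho$ with $\|\rho_3\|<1$, and its dilaton and radius are given by
\begin{equation}
\Sigma^{3}=\frac{1}{2g\sqrt{1-\|\rho_3\|^2}},\qquad L^3=\frac4g\left(1-\|\rho_3\|^2\right).\label{vacua}
\end{equation}
Two vacua are equivalent when the embeddings are conjugate under $H$. An embedding is determined up to conjugation by $\rho_3$, and the classes of embeddings correspond to the nilpotent orbits of $\mf h_{\mathbb C}$ \cite{CM}.

The $SO(2)\times SO(3)\times SO(3)$ theory of \cite{K2} has $H=SO(3)$. Its critical points I and II are the trivial and the non-trivial embedding, the latter with $\|\rho_3\|=h_1/h_2$. This theory is a consistent truncation of the $SO(2)_D\times SO(3)\times SO(3)$ theory, so the solutions found below also solve the latter.

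\section{BPS equations for half-BPS Janus interfaces}\label{BPS}

We take the metric
\begin{equation}
ds^2=e^{2A(r)}ds^2_{AdS_4}+dr^2,\qquad r\in\mathbb R,
\end{equation}
with unit $AdS_4$ radius. By a \emph{half-BPS interface} we mean a smooth solution with at least eight Killing spinors in which $A\to+\infty$ and the scalars converge to $N=4$ vacua as $r\to\pm\infty$. In the derivation, we assume that the scalars are not constant.

\subsection{Analysis of the supersymmetry conditions}

We first derive the projector. The values of the Killing spinors at a point form a space invariant under the Lorentz group of the slice. Their components with $J=i$ therefore fill out the tensor product of a Weyl spinor with a subspace $\mc K\subset\mathbb C^4$. The components with $J=-i$ follow from the symplectic Majorana condition. The number of supercharges is $4\dim\mc K$.

A bilinear of Killing spinors is a Killing vector, and its radial component is proportional to the symplectic form $\Omega$ restricted to $\mc K$. This component vanishes. Indeed, the solution is analytic in $r$, so the scalar velocity and $A'$ are non-zero on a dense set. There the Einstein equations single out $\partial_r$ as an eigenvector of the Ricci tensor. A Killing vector must then preserve $\partial_r$ and the curvature $-e^{-2A}$ of the slices, so it is tangent to them.

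Hence $\mc K$ is a Lagrangian two-plane. Since $USp(4)$ acts transitively on such planes, we can choose the frame $E_m$ so that
\begin{equation}
J\epsilon=\Gamma_{12}\epsilon .\label{proj}
\end{equation}
The two chiralities together probe all of $\mathbb C^4$. Any condition from which $J$ has been eliminated by \eqref{proj} is thus a matrix identity.

Along the slices, \eqref{gravitino} becomes
\begin{equation}
\widetilde\nabla_\alpha\epsilon=\tfrac i2e^A\tilde\gamma_\alpha(A'J-S)\epsilon ,
\end{equation}
where tildes refer to $AdS_4$. The right-hand side must obey \eqref{proj}, so the part of $S$ that commutes with $\Gamma_{12}$ equals $A'\Gamma_{12}$. The remaining part has the form $\Gamma_1u_i\Gamma_i+\Gamma_2v_i\Gamma_i$ with $i=3,4,5$. Integrability on $AdS_4$ requires its square to be $-e^{-2A}$. This gives $u\times v=0$ and $u^2+v^2=e^{-2A}$. After an $SO(2)\times SO(3)$ rotation of the frame, we have
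\begin{equation}
S=A'\Gamma_{12}+e^{-A}\Gamma_{23},\qquad \widetilde\nabla_\alpha\epsilon=-\tfrac i2\tilde\gamma_\alpha\Gamma_{23}\epsilon .\label{AdS4KS}
\end{equation}
Equation \eqref{dilatino} gives $2P-Q=-3\sigma'\Gamma_{12}$. Using $\Gamma_{345}=\Gamma_{12}$ and $\Gamma_{145}=\Gamma_{23}$, we find that the only independent non-zero components of $\xi_{mn}$ and $f_{mnp}$ are
\begin{equation}
\Sigma^2\xi_{12}=A'-\sigma',\quad \Sigma^2\xi_{23}=e^{-A},\quad \frac{f_{345}}{\Sigma}=2A'+\sigma',\quad \frac{f_{145}}{\Sigma}=2e^{-A}.\label{c1}
\end{equation}
The matrices $\Gamma_m$ and $\Gamma_{mn}$ are linearly independent. With $(ijk)$ a cyclic permutation of $(345)$, equation \eqref{gaugino} is therefore equivalent to
\begin{equation}
\begin{gathered}
p_{a1}=-\Sigma^2\xi_{a2},\qquad p_{a2}=\Sigma^2\xi_{a1},\qquad p_{ai}=-\Sigma^{-1}f_{ajk},\\
\xi_{ai}=f_{a1m}=f_{a2m}=0 .
\end{gathered}\label{c2}
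\end{equation}
The radial component of \eqref{gravitino} is
\begin{equation}
\epsilon'=\tfrac12A'\epsilon+\left(\tfrac12e^{-A}\Gamma_{13}-\tfrac14q_{mn}\Gamma_{mn}\right)\epsilon .
\end{equation}
To preserve \eqref{proj} and \eqref{AdS4KS}, the matrix in parentheses must commute with $\Gamma_{12}$ and $\Gamma_{23}$. It is then a multiple of $\Gamma_{45}$, which we remove by rotating $E_4$ and $E_5$. This leaves
\begin{equation}
q_{13}=-q_{31}=e^{-A},\qquad\text{all other }q_{mn}=0 .\label{c3}
\end{equation}
Conversely, if \eqref{c1}, \eqref{c2} and \eqref{c3} hold, there are eight Killing spinors $\epsilon=e^{A/2}\epsilon_0$. Here $\epsilon_0$ is an $r$-independent solution of \eqref{proj} and \eqref{AdS4KS}.

\subsection{Reduction of the BPS equations}

The conditions on $\xi$ say that $E_4,E_5\in\mf g$ and that $\xi(\cdot,E_3)$ is a non-zero multiple of $\langle\cdot,E_2\rangle$. Hence $E_2\in\mathbb R^2$. Since $E_1$ is orthogonal to $E_2$, we get $\xi_{a1}=0$ and so $E_2'=0$. We set $E_2=e_2$ by a constant $U(1)$ rotation. With
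\begin{equation}
\lambda=g\Sigma^2,\qquad\alpha=\langle e_1,E_1\rangle,\qquad E=E_4+iE_5,
\end{equation}
the remaining conditions are
\begin{gather}
[E_1,E_3]=0,\qquad i[E_1,E]=2\Sigma e^{-A}E,\qquad e^{-A}=-\lambda\langle e_1,E_3\rangle,\label{alg}\\
E_1'=\lambda(e_1-\alpha E_1),\qquad A'-\sigma'=\lambda\alpha,\qquad 2A'+\sigma'=\Sigma^{-1}f_{345},\label{ode1}\\
E_3'=\frac{[E_4,E_5]-f_{345}E_3}{\Sigma}-e^{-A}E_1,\qquad E'=\frac{i[E_3,E]-f_{345}E}{\Sigma}.\label{ode2}
\end{gather}

Since $A-\sigma\to+\infty$ at both ends, $\alpha$ takes both signs. It obeys $\alpha'=\lambda(1-\alpha^2)$, so $\alpha=\tanh x$ with $dx=\lambda\,dr$ and $x\in\mathbb R$. The $\mf g$-component of $E_1$ is then a constant unit vector divided by $\cosh x$. We write this vector as $\mu h$, with $\mu>0$ fixed by $i[h,E]=E$. The conditions \eqref{alg} and orthonormality give
\begin{equation}
E_1=\tanh x\,e_1+\frac{\mu h}{\cosh x},\qquad E_3=\tau\left(-\frac{e_1}{\cosh x}+\mu\tanh x\,h+W\right),\label{frame}
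\end{equation}
together with
\begin{equation}
\tau=\frac1{\sqrt{1+\langle W,W\rangle}},\qquad \Sigma^3=\frac{\mu}{2g\tau},\qquad e^A=\frac{2\Sigma}{\mu}\cosh x .\label{metric}
\end{equation}
Here $W\in\mf g$ commutes with $h$ and is orthogonal to it.

Let $Y=[E_4,E_5]-\mu^2h$. This is orthogonal to $h$, and $f_{345}=\tau(\mu\tanh x+\langle Y,W\rangle)$. With a dot denoting $d/dx$, equations \eqref{ode2} reduce to
\begin{equation}
\dot W+2\tanh x\,W=\frac2\mu Y,\qquad \dot E=\frac{2\tau^2}{\mu}\left(i[W,E]-\langle Y,W\rangle E\right).\label{WE}
\end{equation}
The first of these implies $\dot\tau/\tau=2\tanh x-f_{345}/(\lambda\Sigma)$. This relation and \eqref{metric} account for the $e_1$ and $h$ components of the $E_3$ equation and for all of \eqref{ode1}.

The $su(2)$ component of $E$ cannot vanish, because $E_4$ and $E_5$ have positive norm. After constant rotations, we can therefore write
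\begin{equation}
h=T_3+M,\qquad W=(M,w)T_3+w,\qquad E=\frac{T_1+iT_2+\psi}{\sqrt{1-\|\psi\|^2}},\label{param}
\end{equation}
with a constant $M\in\mf h$ and $\mu^{-2}=1-\|M\|^2$. In particular, $\|M\|<1$. The two unknowns take values in
\begin{equation}
w\in\mf k=\{u\in\mf h:[M,u]=0\},\qquad \psi\in\mf h_1=\{\psi\in\mf h_{\mathbb C}:i[M,\psi]=\psi\}.
\end{equation}
On $\mf h_1$, we use the Hermitian product $(\psi|\psi')=\frac12(\bar\psi,\psi')$ and set $\|\psi\|^2=(\psi|\psi)$. On $\mf k$, we use the positive inner product
\begin{equation}
u\cdot v=(u,v)-(M,u)(M,v),\qquad |u|^2=u\cdot u ,
\end{equation}
so that $\tau^{-2}=1-|w|^2$. For $u\in\mf k$ and $\psi=\psi_1+i\psi_2$, define a Hermitian operator $L_u$ and an element $F(\psi)\in\mf k$ by
\begin{align}
L_u\psi&=\frac2\mu\left(i[u,\psi]-(M,u)\psi\right),\\
F(\psi)\cdot u&=\frac{(\psi|L_u\psi)}{1-\|\psi\|^2}-\frac2\mu(M,u)=\frac2\mu\,\frac{([\psi_1,\psi_2]-M,u)}{1-\|\psi\|^2}.\label{F}
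\end{align}
The complete set of BPS equations is then
\begin{equation}
\dot\psi=\frac{L_w\psi}{1-|w|^2},\qquad \frac{d}{dx}\left(\cosh^2x\;w\right)=\cosh^2x\;F(\psi),\label{main}
\end{equation}
on the domain $\|\psi\|<1$, $|w|<1$. Each solution defines a wall with eight supercharges through \eqref{frame}, \eqref{metric} and \eqref{param}. The system is invariant under $(x,w)\to(-x,-w)$.

We now consider the ends of the wall. If the five-plane converges to the vacuum $\rho$, then \eqref{param} shows that $\psi\to\psi_\rho=\rho(T_1+iT_2)$. Thus $\psi_\rho\in\mf h_1$, which is equivalent to
\begin{equation}
M=\rho_3+c,\qquad [c,\rho(su(2))]=0 .\label{compatible}
\end{equation}
We call $M$ \emph{compatible} with a vacuum if \eqref{compatible} holds for some representative $\rho$ of its class, and we then use that representative. In this case $(c,\rho_3)=0$ and $\|\psi_\rho\|=\|\rho_3\|\le\|M\|$. Define
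\begin{equation}
k_\rho^2=\frac{\|c\|^2}{1-\|\rho_3\|^2},\qquad w_\rho=-\mu\left(c+k_\rho^2\rho_3\right).
\end{equation}
Using $\mu^{-2}=(1-\|\rho_3\|^2)(1-k_\rho^2)$, we find
\begin{equation}
\begin{gathered}
|w_\rho|=k_\rho<1,\qquad (M,w_\rho)=-\mu k_\rho^2,\\
F(\psi_\rho)=2w_\rho,\qquad L_{w_\rho}=-2(1-k_\rho^2)\,i\ad c .
\end{gathered}\label{fixed}
\end{equation}
If $(\psi,w)\to(\psi_\rho,\pm w_\rho)$ as $x\to\pm\infty$, the fields \eqref{frame} and \eqref{metric} approach the vacuum $\rho$. The component of $E_1$ along $c$ decays as $e^{-|x|}$, so $c$ is the source of a dimension-$3$ operator. It is a flavor mass, inversely proportional to the distance from the interface.

We will also need a converse of \eqref{fixed}. Suppose that
\begin{equation}
F(\psi)=2w_\rho,\qquad L_{w_\rho}\psi=0 .\label{recognize}
\end{equation}
Then $i[\rho_3,\psi]=\psi$, and $[\psi_1,\psi_2]-M=-c\,(1-\|\psi\|^2)/(1-\|\rho_3\|^2)$. Pairing the second relation with $\rho_3$ gives $\|\psi\|=\|\rho_3\|$, and hence $[\psi_1,\psi_2]=\rho_3$. So $(\psi_1,\psi_2,\rho_3)$ is an embedding equivalent to $\rho$.

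\subsection{The field equations}

We check the field equations directly. Put $\zeta=f_{345}/\Sigma$, $p_1^2=p_{a1}p_{a1}$ and $p_*^2=p_{ai}p_{ai}$. The BPS equations give
\begin{gather}
3A'=\zeta+\lambda\alpha,\qquad 3\sigma'=\zeta-2\lambda\alpha,\nonumber\\
(\lambda\alpha)'=2\sigma'\lambda\alpha+e^{-2A}-p_1^2,\qquad \zeta'=-\sigma'\zeta+2e^{-2A}-p_*^2,\\
V=-2\lambda\alpha\zeta-\tfrac12\zeta^2-6e^{-2A}+\tfrac12(p_1^2+p_*^2).\nonumber
\end{gather}
The Einstein and dilaton equations follow by substitution:
\begin{gather}
6A'^2+6e^{-2A}=\tfrac32\sigma'^2+\tfrac12(p_1^2+p_*^2)-V,\nonumber\\
A''=e^{-2A}-\sigma'^2-\tfrac13(p_1^2+p_*^2),\\
3\sigma''+12A'\sigma'=\zeta^2-2\lambda\alpha\zeta+2p_1^2-p_*^2=\partial_\sigma V .\nonumber
\end{gather}
In a normal frame with $\nu_a'=p_{am}E_m$, the other scalar equations are
\begin{equation}
p_{am}'+q_{mn}p_{an}+4A'p_{am}=\partial_{am}V,
\end{equation}
where $\partial_{am}$ is the variation $\delta E_m=\nu_a$, $\delta\nu_a=E_m$. We obtain the left side by differentiating \eqref{c2} and the right side by varying \eqref{V}. Both sides equal
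\begin{equation}
\begin{cases}
(2\zeta-\lambda\alpha)p_{a1}+2e^{-A}p_{a3},& m=1,\\
0,& m=2,\\
2\lambda\alpha\,p_{ai}-3e^{-A}\delta_{i3}\,p_{a1}+\Sigma^{-2}f_{bij}f_{baj},& m=i .
\end{cases}
\end{equation}

It remains to check the gauge currents. The $U(1)$ current $p_{am}\xi_{am}$ vanishes because $p_{a2}=\xi_{a1}=\xi_{ai}=0$. The non-abelian current is $\sum_m[E_m,p_{am}\nu_a]$. The term with $m=1$ vanishes because $p_{a1}\nu_a$ is a combination of $e_1$, $E_1$ and $E_3$. The terms with $m=3,4,5$ cancel by the Jacobi identity and $[E_1,E_3]=0$.

\section{Half-BPS Janus solutions}\label{solutions}

Let $x_*\approx1.2$ be the positive root of $x\tanh x=1$. It enters through the function
\begin{equation}
z(x)=x+\sinh x\cosh x,\qquad \dot z=2\cosh^2x,\qquad \max_x\frac{z(x)}{\cosh^2x}=x_* ,\label{z}
\end{equation}
where the maximum is attained at $x=x_*$. Our main result is the following.

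\medskip\noindent\textbf{Theorem 1.} \emph{Two inequivalent $N=4$ vacua $\rho_-$ and $\rho_+$ are joined by a half-BPS interface if and only if there is an element $M\in\mf h$ that is compatible with $\rho_-$, with $\rho_+$, and with some embedding $\rho$ satisfying}
\begin{equation}
\|\rho_3\|^2+x_*^2\,\|M-\rho_3\|^2<1 .\label{criterion}
\end{equation}
\emph{The embedding $\rho$ may be one of $\rho_\pm$. Every such $M$ is realized by an interface.}
\medskip

The inequality is equivalent to $\|M\|<1$ together with $x_*k_\rho<1$. Its origin can be seen in the solution $\psi=\psi_\rho$, $w=z(x)w_\rho/\cosh^2x$ of \eqref{main}, which is regular exactly when $x_*k_\rho<1$. Solutions with constant $\psi$ have the same vacuum on both sides, and this one has the form of the $N=2^*$ solutions of \cite{Gautason}. An RG-flow interface requires $\psi$ to vary. We assume $M\ne0$ from now on, since otherwise $\mf h_1=0$.

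\subsection{A convex variational problem}

Let $K$ be the centralizer of $M$ in $H$ and let $G=K_{\mathbb C}$. Since $M$ is central in $\mf k$, there is a homomorphism $\chi:G\to\mathbb R$ with $\chi(K)=0$ and $\chi(e^{iu})=(M,u)$. The group $G$ acts on $\mf h_1$ by $\pi(U)=e^{-\chi(U)}\Ad_U$. This action has the same orbits as $\Ad$, because $e^{isM}$ acts in both cases by arbitrary positive rescalings.

The quotient $\mc X=K\backslash G$ is a simply connected symmetric space of non-positive curvature. A representative $U$ of a point $y=KU$ identifies the tangent space with $\mf k$. In this frame, $u\in\mf k$ has length $|u|$ and is tangent to the geodesic $s\mapsto Ke^{2isu/\mu}U$. Fix $\psi_0\in\mf h_1$ and put
\begin{equation}
\psi=\pi(U)\psi_0,\qquad \Phi(y)=-\tfrac12\ln\left(1-\|\psi\|^2\right)-\chi(U).
\end{equation}
Along a geodesic, $\psi$ becomes $e^{sL_u}\psi$ and $\chi$ is affine. Hence $\|\psi\|^2$ is convex on $\mc X$, $\Phi$ is convex on the domain $\|\psi\|<1$, and $\nabla\Phi=F(\psi)$.

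Let $\Lambda$ be the Legendre transform of $\Lambda^*(w)=-\frac12\ln(1-|w|^2)$. It is a smooth, strictly convex function of the velocity, with linear growth. Consider the action
\begin{equation}
\mc S=\int dx\,\cosh^2x\,\left[\Lambda(\dot y)+\Phi(y)\right].\label{action}
\end{equation}
The momentum $w=\nabla\Lambda(\dot y)$ satisfies $\dot y=w/(1-|w|^2)$. In a frame with $\dot UU^{-1}=2i\dot y/\mu$, covariant derivatives are ordinary derivatives, and the Euler-Lagrange equations are exactly \eqref{main}. Conversely, every solution of \eqref{main} arises in this way with $\psi_0=\psi(0)$.

We need three algebraic facts. For a compatible $\rho$, let $\mf h_1^{\ge}$ and $\mf h_1^{\le}$ be the sums of the non-negative and the non-positive eigenspaces of $i\ad c$ in $\mf h_1$. Let $G^{\ge}$ and $G^{\le}$ be the corresponding parabolic subgroups of $G$. They preserve these subspaces, and $G=KG^{\ge}=KG^{\le}$.

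\begin{itemize}
\item[(a)] \emph{There is an open dense $G$-orbit $\mc O\subset\mf h_1$, and it contains $\psi_{\rho_0}$ for some compatible embedding $\rho_0$.}

In a $\mathbb Z$-graded complex reductive Lie algebra, the degree-zero group has finitely many orbits in degree one. Moreover, every non-zero element of degree one belongs to an $sl_2$ triple with degrees $1,0,-1$ \cite{Vinberg}. We apply this to the integer eigenspaces of $i\ad M$. The compact form of such a triple and $M$ generate a relatively compact subgroup, which can be conjugated into $H$. Elements of $\mf h$ that are conjugate under $H_{\mathbb C}$ are conjugate under $H$. The conjugating element can therefore be chosen to fix $M$, so that it lies in $G$.

\item[(b)] \emph{For each compatible $\rho$, the orbit $\mc O$ contains a point $\psi_\rho+\psi'$. Here $\psi'$ is arbitrarily small and has components only along eigenvalues $\ge1$ of $i\ad c$.}

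By $sl_2$ representation theory, $\mf h_1$ is the direct sum of $[\mf k_{\mathbb C},\psi_\rho]$ and the lowest weight vectors of $\rho$ in $\mf h_1$. The $G$-orbits through $\psi_\rho+\psi'$, with $\psi'$ small and in the second summand, thus cover a neighborhood of $\psi_\rho$. One of them is $\mc O$. On lowest weight vectors, $i\ad c=1-i\ad\rho_3\ge1$.

\item[(c)] \emph{For $\rho=\rho_0$, we have $\mf h_1=\Ad_K\mf h_1^{\le}$.}

The right-hand side is closed, is $G$-invariant, and contains $\mc O$.
\end{itemize}

We also use Busemann functions $b(y)=\lim_{s\to\infty}[d(y,\ell(s))-s]$ of unit-speed rays $\ell$ in $\mc X$ \cite{Eberlein}. They are smooth and convex, with unit gradient and bounded Hessian. The vector $-\nabla b(y)$ is tangent to the ray from $y$ that is asymptotic to $\ell$. Any two rays are asymptotic to rays in a common flat, on which both Busemann functions are affine.

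Suppose $k_\rho>0$ and that $\ell$ leaves $KU_0$ in the direction $w_\rho$. The rays asymptotic to $\ell$ are those leaving $KUU_0$ in the same direction $w_\rho$, with $U\in G^{\ge}$. This holds because $-w_\rho$ is a positive multiple of $c$ plus a central element, so that $e^{isw_\rho}Ue^{-isw_\rho}$ stays bounded as $s\to+\infty$. The same is true for $-w_\rho$ and $G^{\le}$.

Convexity gives one more fact.
\begin{itemize}
\item[(d)] \emph{If $\nabla\Phi(\ell(s))-\kappa\,\ell'(s)$ decays exponentially for some real $\kappa$, then $\Phi+\kappa b$ is bounded below, and its infimum is its limit along $\ell$.}

We have $\Phi(y)\ge\Phi(\ell(s))+\nabla\Phi\cdot\exp^{-1}_{\ell(s)}y$. In non-positive curvature, the angle at $\ell(s)$ between $y$ and $\ell(0)$ is $O(1/s)$. Therefore $\ell'(s)\cdot\exp^{-1}_{\ell(s)}y=-s-b(y)+o(1)$. The claim follows on letting $s\to\infty$.
\end{itemize}

\subsection{Necessity of the criterion}

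Section \ref{BPS} shows that an interface has an element $M$ with $\|M\|<1$ that is compatible with both ends. We show that $\rho_0$ satisfies \eqref{criterion}. Write $k_0=k_{\rho_0}$ and $w_0=w_{\rho_0}$. There is nothing to prove if $k_0=0$, so assume $k_0>0$.

By (c), we can choose $U_0\in K$ with $\pi(U_0)\psi_0\in\mf h_1^{\le}$. Let $b_0$ be the Busemann function of the ray from $KU_0$ in the direction $-w_0$. Every point of $\mc X$ then has a frame in which $\psi\in\mf h_1^{\le}$ and $\nabla b_0=w_0/k_0$. By \eqref{fixed}, $L_{w_0}$ is non-negative on $\mf h_1^{\le}$. So \eqref{F} gives
\begin{equation}
\nabla\Phi\cdot\nabla b_0\ge2k_0\label{slope}
\end{equation}
throughout the domain of $\Phi$.

Now put $j(x)=\cosh^2x\;w\cdot\nabla b_0$. Since $b_0$ is convex and $\dot y$ is a positive multiple of $w$, equations \eqref{main} and \eqref{slope} imply $dj/dx\ge k_0\dot z$. On the other hand, $|j|<\cosh^2x$. Integrating from $-x_*$ to $x_*$ gives $k_0z(x_*)<\cosh^2x_*$, that is, $x_*k_0<1$. This proves necessity.

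Applying \eqref{slope} with $\psi_0=\psi_\rho$ also shows that
\begin{equation}
k_0\le k_\rho\qquad\text{for every compatible }\rho .\label{kmin}
\end{equation}

\subsection{Existence of the interfaces}\label{existence}

Now suppose that $M\neq0$ satisfies the hypotheses of Theorem 1. The argument below does not require $\rho_\pm$ to be inequivalent. By \eqref{kmin}, we have $x_*k_0<1$. We take $\psi_0=\psi_{\rho_0}$ and write $k_\pm=k_{\rho_\pm}$. The plan is to minimize \eqref{action} on $[-R,R]$ and to obtain estimates that are uniform in $R$. The letter $C$ denotes constants independent of $R$.

\paragraph{Asymptotic data.}
By (b), there are frames $U_\pm$ in which $\psi=\psi_{\rho_\pm}+\psi'_\pm$ and $\|\psi\|\le\|M\|$. If $k_\pm>0$, let $\ell_\pm$ be the ray from $KU_\pm$ in the direction $w_{\rho_\pm}$, and let $b_\pm$ be its Busemann function. By \eqref{fixed}, the norm $\|\psi\|$ decreases along this ray and
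\begin{equation}
\psi-\psi_{\rho_\pm}=O\left(e^{-2s(1-k_\pm^2)/k_\pm}\right).\label{decay}
\end{equation}
If $k_\pm=0$, then $\psi'_\pm=0$ and $KU_\pm$ is a minimum of $\Phi$. We then let $\ell_\pm$ be the constant path at this point. Terms multiplied by a vanishing $k_0$ or $k_\pm$ are omitted below. Note that $k_\pm=0$ implies $k_0=0$.

We take $b_0$ as above, with $U_0=1$. Along its ray, $\psi=\psi_{\rho_0}$ is constant and $\nabla\Phi=2w_0$. By (d), we can choose additive constants so that
\begin{equation}
D_0=\Phi-2k_0b_0+\text{const},\qquad D_\pm=\Phi+2k_\pm b_\pm+\text{const}
\end{equation}
have infimum zero.

Let $\tilde w=-k_+\nabla b_+$. In any frame, this is a $K$-conjugate of $w_{\rho_+}$. On the set $\|\psi\|\le\|M\|$, we claim that
\begin{equation}
|F(\psi)-2\tilde w|^2+\|L_{\tilde w}\psi\|^2\le CD_+ .\label{Dcontrol}
\end{equation}
The first term is $|\nabla D_+|^2$. It is bounded by $CD_+$ because $D_+$ is non-negative and has bounded Hessian on a uniform neighborhood of this set. For the second term, follow the ray from $y$ asymptotic to $\ell_+$. Along it, $-\chi+2k_+b_+$ is constant by \eqref{fixed}, and $\psi\in\mf h_1^{\ge}$ tends to its component $\psi^0$ in $\ker L_{\tilde w}$. Thus
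\begin{equation}
D_+(y)\ge\frac12\ln\frac{1-\|\psi^0\|^2}{1-\|\psi\|^2}\ge\frac12\|\psi-\psi^0\|^2 .\label{Dray}
\end{equation}
On $\ell_+$ itself, the first inequality is an equality by (d). The same statements hold for $\rho_-$.

\paragraph{A Bogomolny decomposition.}
Fix $x_0>0$ so large that $k_\pm z/\cosh^2x$ is bounded away from $1$ for $x\ge x_0$. Put $z_0=z(x_0)$ and define
\begin{equation}
\mc G(x,y)=\begin{cases}
k_0z\,b_0,&|x|\le x_0,\\
\pm\left[k_0z_0\,b_0-k_\pm(|z|-z_0)\,b_\pm\right],&\pm x\ge x_0 .
\end{cases}
\end{equation}
Let $\theta_\pm$ be the asymptotic slope of $b_0$ along $\ell_\pm$. Convexity of $b_0$ gives $-\nabla b_0\cdot\nabla b_\pm\le\theta_\pm$ everywhere. Comparison with a ray in a common flat shows that $b_0(\ell_\pm(s))-\theta_\pm s$ is bounded.

The vector $\hat w=\nabla\mc G/\cosh^2x$ therefore satisfies $|\hat w|\le\bar w(x)$, where
\begin{equation}
\bar w^2\cosh^4x=\begin{cases}
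k_0^2z^2,&|x|\le x_0,\\
k_0^2z_0^2+2\theta_\pm k_0k_\pm z_0(|z|-z_0)+k_\pm^2(|z|-z_0)^2,&\pm x\ge x_0 .
\end{cases}
\end{equation}
By $x_*k_0<1$, \eqref{kmin} and the choice of $x_0$, we have $\sup\bar w<1$. This is the step at which the criterion is used.

Let $D$ stand for $D_-$, $D_0$ or $D_+$ in the three respective regions. The Lagrangian of \eqref{action} can be written as
\begin{equation}
\frac{d\mc G}{dx}+\cosh^2x\,(B+D)+(\text{a function of $x$ alone}),\label{bogo}
\end{equation}
with $B=\Lambda(\dot y)-\hat w\cdot\dot y+\Lambda^*(\bar w)$. The Hessian of $\Lambda^*$ is at least the identity, and $\sup\bar w<1$. Hence, for some $\delta>0$,
\begin{equation}
B\ge\tfrac12|w-\hat w|^2,\qquad B\ge\delta|\dot y|-C .\label{Bbounds}
\end{equation}

We define a reference path by $y=\ell_\pm(s)$ for $\pm x\ge x_0$, with $ds/d|x|=\bar w/(1-\bar w^2)$. The two parts are joined by a geodesic. This path has bounded speed and satisfies $\|\psi\|\le\|M\|$. As $x\to+\infty$, we have $s=k_+x/(1-k_+^2)+O(1)$. Equations \eqref{decay} and \eqref{Dray} then give $D=O(e^{-4x})$. In addition,
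\begin{equation}
\cosh^2x\;B=k_0z_0\left(\theta_+-\frac{db_0}{ds}\right)\dot s+O(e^{-2x}).
\end{equation}
The same estimates hold on the left. So $\int_{\mathbb R}\cosh^2x\,(B+D)\,dx$ is finite on the reference path.

\paragraph{Solutions on a finite interval.}
We temporarily modify the action in two ways. With $t=\|\psi\|^2$, we replace $-\frac12\ln(1-t)$ by a smooth, increasing, convex function $\varphi(t)$ on $[0,\infty)$ that agrees with it up to some $t_1>\|M\|^2$. We also replace $\Lambda$ by a larger smooth, radial, strictly convex function of quadratic growth that agrees with it for $|\dot y|\le v_1$. Here $v_1$ exceeds the speed of the reference path. The direct method now gives a smooth minimizer $y_R$ on $[-R,R]$ with the same endpoints as the reference path.

We first show that $t\le\|M\|^2$ along $y_R$. We have $\nabla\chi=2\mu M$ and $\nabla\Phi=\varphi'\nabla t-\nabla\chi$, so
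\begin{equation}
\nabla\Phi\cdot\nabla\chi=8(1-\|M\|^2)\,t\varphi'(t)-4\|M\|^2 .
\end{equation}
This is positive for $t>\|M\|^2$. In that range, $\varphi'\,\nabla t\cdot\nabla\Phi=|\nabla\Phi|^2+\nabla\chi\cdot\nabla\Phi$ is positive as well. At an interior maximum of $t$, both $\dot y$ and $w$ are orthogonal to $\nabla t$. The equation of motion and the convexity of $t$ then bound $\ddot t$ below by a positive multiple of $\nabla t\cdot\nabla\Phi$. There can thus be no maximum above $\|M\|^2$, and the first modification has no effect.

Comparing $y_R$ with the reference path and using \eqref{bogo}, we obtain
\begin{equation}
\int_{-R}^R\cosh^2x\,(B+D)\,dx\le C,\label{energy}
\end{equation}
with $C$ also independent of $v_1$. By \eqref{Bbounds}, the length of $y_R$ over any compact interval $I$ is bounded by a constant depending only on $I$. In particular, $|\dot y|$ is similarly bounded at some point of $I$. As long as $|\dot y|\le v_1$, we have
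\begin{equation}
\left|\frac{d}{dx}\Lambda^*(w)\right|=\left|\dot y\cdot(F-2\tanh x\,w)\right|\le C|\dot y| .
\end{equation}
For large $v_1$, it follows that $|w|\le1-\delta_I$ throughout $I$, with $\delta_I>0$ depending only on $I$. Taking $I=[-R,R]$ shows that the second modification also has no effect. Hence $y_R$ solves \eqref{main}.

\paragraph{The limit $R\to\infty$.}
On each fixed interval, $(\psi,w)$ stays in a compact subset of the domain of \eqref{main}, uniformly in $R$. A subsequence therefore converges to a solution defined for all real $x$. It remains to identify its ends.

For $x\ge x_0$, we have $\hat w=\tilde w+O(xe^{-2x})$. Combining \eqref{Dcontrol}, \eqref{Bbounds} and \eqref{energy} gives
\begin{equation}
\int_{x_0}^R\cosh^2x\left[|F-2w|^2+\|L_w\psi\|^2+\operatorname{dist}(w,\Ad_Kw_{\rho_+})^2\right]dx\le C .\label{tail}
\end{equation}
Since $\dot w=F-2w+O(e^{-2x})$, the same weighted bound holds for $|\dot w|^2$. Applying these bounds on unit intervals, we find
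\begin{equation}
\operatorname{dist}(w,\Ad_Kw_{\rho_+})\le Ce^{-x}.\label{pointwise}
\end{equation}
All of these estimates pass to the limit. By the Cauchy-Schwarz inequality, $\dot w$ is integrable, so $w$ converges to a conjugate of $w_{\rho_+}$. As $k_+<1$, the derivative $\dot\psi$ is integrable too, and $\psi$ converges. By \eqref{tail}, the limit satisfies \eqref{recognize} after a $K$-rotation. The wall therefore approaches the vacuum $\rho_+$ as $x\to+\infty$. By reflection, it approaches $\rho_-$ as $x\to-\infty$. This completes the proof of Theorem 1.

\subsection{Janus solutions from $SO(2)\times SO(3)\times SO(3)$ gauge group}

Let $H=SO(3)$ with $h_2>h_1>0$, and put $\tanh\phi_0=h_1/h_2$. If $\psi=0$, then $F$ is constant and \eqref{main} is integrated directly. Such interfaces have critical point I on both sides.

Otherwise $\psi$ never vanishes, and $\mf h_1\ne0$ forces $M=\rho_3$ for the embedding of critical point II. Both $\mf k$ and $\mf h_1$ are one-dimensional, $\mu=\cosh\phi_0$, and the phase of $\psi$ is a constant gauge parameter. Writing $\|\psi\|=\tanh\phi$ and treating $w$ as a number, we obtain
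\begin{equation}
\begin{aligned}
\frac{d}{dx}\ln\tanh\phi&=\frac{4}{\sinh2\phi_0}\,\frac{w}{1-w^2},\\
\frac{d}{dx}\left(\cosh^2x\;w\right)&=\frac{4\cosh^2x}{\sinh2\phi_0}\left(\sinh^2\phi-\sinh^2\phi_0\right).
\end{aligned}\label{SO3}
\end{equation}
Critical point II is at $\phi=\phi_0$, $w=0$. Critical point I is reached for $\phi\to0$ and $w\to\mp\tanh\phi_0$ as $x\to\pm\infty$.

The mass at critical point I is carried by the generator $Y_{11}$ in the notation of \cite{K2}. This generator is not a singlet of the $SO(2)_{\rm diag}$ imposed there, so these solutions lie outside that truncation.

\medskip\noindent\textbf{Theorem 2.} \emph{Up to gauge transformations, the half-BPS interfaces with $\psi\neq0$ are in one-to-one correspondence with the points $(v_-,v_+)\in[0,\infty)^2$, where}
\begin{equation}
v_\pm=\lim_{x\to\pm\infty}\frac{e^{-2|x|}}{\tanh\phi}.
\end{equation}
\emph{An end is at critical point II if $v_\pm=0$ and at critical point I if $v_\pm>0$.}
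\medskip

We first check that the limits exist. At an end with critical point II, clearly $v_\pm=0$. If $\phi\to0$ as $x\to+\infty$, the second equation in \eqref{SO3} gives $w\to-\tanh\phi_0$, and the first then shows that $\phi$ decays exponentially. Substituting back, $w+\tanh\phi_0$ decays exponentially. Hence $\ln\tanh\phi+2x$ has a finite limit.

For existence, we use section \ref{existence}, with $k_0=0$ since $M=\rho_3$. At an end with critical point I, a shift of $s(x)$ at large $|x|$ gives the reference path any prescribed $v_\pm>0$, and it does not affect the estimates. By \eqref{pointwise}, the derivative of $\ln\tanh\phi+2|x|$ along $y_R$ is $O(e^{-|x|})$, uniformly in $R$. The limiting solution therefore has the prescribed $v_\pm$.

For uniqueness, take two solutions with the same $v_\pm$. The difference of their functions $\ln\tanh\phi$ tends to zero at both ends. At a positive maximum of the difference, the two values of $w$ agree, and the solution with larger $\phi$ has larger $\dot w$. The second derivative of the difference is then positive, which is impossible. The same argument excludes a negative minimum, and Theorem 2 follows.

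The interior of the quadrant consists of Janus interfaces with critical point I on both sides. Its two edges are RG-flow interfaces between critical points I and II. These have no mass source on side II, while the mass on side I is fixed at $c=M$. The corner is the $AdS_5$ vacuum II, which is thus the only half-BPS solution with critical point II at both ends.

\subsection{Janus solutions from larger gauge groups}

Theorem 1 reduces the existence problem to Lie algebra theory. We give four applications.

\begin{itemize}
\item \emph{Every $N=4$ vacuum is joined to the vacuum at the origin.} We take $M=\rho_3$, for which \eqref{criterion} is just the condition for the vacuum to exist.

\item \emph{For $H=SU(N)$, if the principal embedding gives a vacuum, then every pair of $N=4$ vacua is joined.} Embeddings are labeled by partitions of $N$. An element $M$ is compatible with a partition when the eigenvalues of $iM$ split into unit-spaced strings whose lengths are its parts. For the principal embedding, $M=\rho_3$ has a single string of length $N$, which can be cut in any way. For $N=6$, this includes the pair $[3,3]$ and $[4,1,1]$. Neither of these nilpotent orbits lies in the closure of the other.

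\item \emph{Two inequivalent distinguished embeddings are never joined.} An embedding is distinguished if its centralizer in $\mf h$ vanishes. Compatibility then forces $M=\rho_3$ on both sides, so the embeddings would be equivalent. Examples are the principal and subregular embeddings in $G_2$, and the partitions $[6]$ and $[4,2]$ for $USp(6)$.

\item \emph{An interface can cease to exist while both vacua persist.} Take $H=SU(5)$ with $\|X\|^2=2\varepsilon\operatorname{tr}(iX)^2$. The embeddings $[4,1]$ and $[3,2]$ have $\|\rho_3\|^2=10\varepsilon$ and $5\varepsilon$, so both are vacua for $\varepsilon<1/10$. If $M$ is compatible with both, the spectrum of $iM$ is, up to a shift, $\{0,1,2,3,l\}$ with $l\in\{-1,1,2,4\}$. For $l=-1,4$, we have $\|M\|^2=20\varepsilon$, and the criterion is $\varepsilon<1/20$. For $l=1,2$, we have $\|M\|^2=52\varepsilon/5$, and the compatible embedding of largest norm is $[4,1]$. Hence a half-BPS interface exists if and only if
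\begin{equation}
\varepsilon<\frac{1}{10+\frac25x_*^2}.
\end{equation}
\end{itemize}

\section{Conclusions and discussions}\label{conclusion}

We have found a necessary and sufficient condition for two $N=4$ vacua of $U(1)\times SU(2)\times H$ gauged supergravity to be joined by a half-BPS interface supported by scalar fields. For $H=SO(3)$, the two vacua connected numerically with four supercharges in \cite{K2} are connected with eight supercharges for all $h_2>h_1$. In that case we have also determined the full space of half-BPS solutions. For any $H$, equation \eqref{metric} shows that $e^A/\Sigma$ has a single critical point. A half-BPS wall therefore cannot alternate between regions close to an expanding and a contracting $AdS_5$ vacuum, as multi-Janus solutions do.

In the dual $N=2$ SCFTs, the combination $M=\rho_3+c$ of the Higgsing data and the flavor mass must agree on the two sides. The generator $h=T_3+M$ is unbroken throughout the wall and acts as the $U(1)$ R-symmetry of the three-dimensional $N=2$ interface. It would be interesting to derive the bound \eqref{criterion} from field theory.

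Our classification does not cover solutions with only four supercharges, and in particular it does not cover interfaces ending on the $N=2$ vacua of \cite{K2}. The existence results remain valid when tensor multiplets charged under the $U(1)$ factor are added, but necessity has been proved only in their absence. Finally, as in \cite{K2}, we know of no higher-dimensional origin for these gaugings, so the solutions are not claimed to lift to string theory or M-theory.

\end{document}
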